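\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{{\Large Dividing bads without envy: a short proof of discontinuity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya proved that when four or more
agents with additive disutilities divide two or more bads, no single-valued
rule is \textit{Efficient}, \textit{Envy-Free} and \textit{Continuous}.

We prove this theorem from the definitions, using one bilateral trade and the
intermediate value theorem. No description of the set of efficient and
envy-free allocations is needed.

We also give a short proof of their bounds on the number of competitive
divisions.
\end{abstract}

\section{Introduction}

Roommates who ask a website to divide their chores report one number per
chore, measuring how much they dislike it. They may expect three things from
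the answer. No other division should be better for all of them, nobody should
prefer the workload of somebody else, and a small error in the reports should
have only a small effect on anyone's welfare.

For \textit{goods}, the Competitive Equilibrium with Equal Incomes meets all
three demands. For \textit{bads}, Bogomolnaia, Moulin, Sandomirskiy and
Yanovskaya (\cite{BMSY}) found that the Competitive rule can propose
exponentially many divisions (their Theorem 1), and that with four or more
agents \textit{no} rule meets the three demands (their Theorem 2). This
impossibility is our main subject. Its original proof parametrizes the
efficient and envy-free allocations of two bads, determines the connected
components of this set, and follows them as the problem is deformed.

We follow a single number instead. Call the bads $a$ and $b$. Suppose that
agents $1$ and $2$ both find $a$ very light, and that agent $1$ finds it
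lighter than everybody else does. Then her disutility cannot be exactly that
of eating all of $a$: she would have to receive this very share, and agent $2$
would envy her. But when everybody has her preferences, her disutility is
above that level. By continuity it stays above, so she must eat some $b$. If
two other agents find $b$ very light, the one who finds it lightest must
likewise eat some $a$. He and agent $1$ can now trade, against efficiency.

\paragraph{Contents}

Section 2 discusses earlier work and Section 3 sets up the model. Section 4
states the two theorems, numbered as in \cite{BMSY}, and shows that the second
fails for three agents and two bads. Proofs are collected in Section 5. The
proof of the impossibility theorem is Subsection 5.3; it uses no other result,
from this paper or elsewhere.

\section{Related literature}

\hskip 0.5cm 1. The impossibility is Theorem 2 in \cite{BMSY} and Proposition
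3 in \cite{Mixed}; see also the journal article \cite{SCW}. Both \cite{BMSY}
and \cite{Mixed} obtain it from the analysis showing that the efficient and
envy-free allocations can form $\lfloor \frac{2n+1}{3}\rfloor$ connected
components. We know of no other proof.

Three ingredients of our argument come from \cite{BMSY}: cloning a bad to pass
from two bads to many, a problem with two extreme agents on each side, and a
deformation along which giving exactly $a$ to agent $1$ always creates envy.
What is new is to run the deformation from a problem with \textit{identical}
preferences, where welfare is known without computation, and to watch one
agent's disutility only. This removes the classification of allocations into
cuts and splits, the solution of the envy inequalities, and the study of
components. We do not recover the number of components, which is a separate
result.\smallskip

2. Our proof of Theorem 1 keeps the plan of \cite{BMSY}: a bipartite graph
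determines at most one competitive profile, so it is enough to count graphs.
The graphs we use are the maximal weighted welfare graphs of Br\^{a}nzei and
Sandomirskiy (\cite{BS}), who compute all competitive profiles in polynomial
time when the number of agents or of bads is fixed. In place of the reduction
to forests in \cite{BMSY} we use the inequality $t+1/t\geq 2$, a familiar way
to prove uniqueness of a proportionally fair utility profile.\smallskip

3. Recent work on the competitive division of bads is largely computational.
With arbitrary incomes, finding an equilibrium is CLS-complete (\cite{KMN},
\cite{LMTYZ}).

\section{Problems, allocations and rules}

There are $n\geq 2$ agents, forming the set $N=\{1,\dots ,n\}$, and a set $A$
of $m\geq 2$ divisible bads, with one unit of each. An \textit{allocation} $z$
gives a share $z_{i}\in \mathbb{R}_{+}^{A}$ to each agent, with
$\sum_{i}z_{ia}=1$ for every $a$.\smallskip

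\noindent \textbf{Definition 1} \textit{A problem is a matrix
$u\in \mathbb{R}_{+}^{N\times A}$ with at least one strictly positive column.
The (disutility) profile of an allocation $z$ is the vector $U$ given by
$U_{i}=u_{i}\cdot z_{i}$. The allocation is efficient if no allocation has a
profile $U'\leq U$ with $U'\neq U$. It is envy-free if
$u_{i}\cdot z_{i}\leq u_{i}\cdot z_{j}$ for all $i,j$.}\smallskip

\noindent \textbf{Definition 2} \textit{Given $N$ and $A$, a single-valued
rule $F$ assigns to each $u\in \mathbb{R}_{++}^{N\times A}$ the profile $F(u)$
of some allocation.}\smallskip

The rest of this section is needed for Theorem 1 only.\smallskip

\noindent \textbf{Definition 3} \textit{An allocation $z$ is competitive at
the price $p\in \mathbb{R}_{+}^{A}$ if $\sum_{a}p_{a}=n$, each $z_{i}$
minimizes $u_{i}\cdot y$ over $\{y\in \mathbb{R}_{+}^{A}:p\cdot y\geq 1\}$,
and $p_{a}=0$ whenever column $a$ of $u$ contains a zero. The set of profiles
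of competitive allocations is $F^{c}(u)$.}\smallskip

To a vector $U\gg 0$ we associate a price and a bipartite graph:
\begin{equation*}
p_{a}(U)=\min_{j\in N}\frac{u_{ja}}{U_{j}},\qquad
G(U)=\{(i,a):u_{ia}=U_{i}\,p_{a}(U)\}.
\end{equation*}

\noindent \textbf{Lemma 1}

\noindent $a)$ \textit{An allocation $z$ with profile $U$ is competitive if
and only if $U\gg 0$ and $(i,a)\in G(U)$ whenever $z_{ia}>0$. Its price is
then $p(U)$.}

\noindent $b)$ \textit{If $U,U'\in F^{c}(u)$ and $G(U)=G(U')$, then
$U=U'$.}\smallskip

Statement $a)$ is Lemma 2 of \cite{BMSY}; we prove it again in Subsection 5.1.

\section{Two obstacles to dividing bads}

\subsection{Competitive divisions: multiplicity}

\noindent \textbf{Theorem 1}

\noindent $i)$ \textit{Every problem has finitely many competitive profiles.}

\noindent $ii)$ \textit{For all $n,m$, some problem has at least
$2^{\min \{n,m\}}-1$ of them.}

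\noindent $iii)$ \textit{If $n=2$, their largest possible number is $2m-1$.}

\noindent $iv)$ \textit{If $m=2$, their largest possible number is
$2n-1$.}\smallskip

A single example proves statement $ii)$ for all $n$ and $m$. When $n=m$ it
gives more than the $2^{n-1}-1$ profiles stated in \cite{BMSY}.

\subsection{Envy-free rules: discontinuity}

Here are the three requirements on a single-valued rule $F$.\smallskip

\textbf{Efficiency} (EFF): each $F(u)$ is the profile of an efficient
allocation.

\textbf{No Envy} (NE): each $F(u)$ is the profile of an envy-free allocation.

\textbf{Continuity} (CONT): $F$ is continuous on
$\mathbb{R}_{++}^{N\times A}$.\smallskip

Efficiency of an allocation depends on its profile only. So under EFF and NE
some allocation with profile $F(u)$ is both efficient and envy-free.\smallskip

\noindent \textbf{Theorem 2} \textit{If $n\geq 4$ and $m\geq 2$, no
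single-valued rule meets Efficiency, No Envy and Continuity.}\smallskip

Our form of NE is that of \cite{Mixed}. In \cite{BMSY} \textit{every}
allocation with profile $F(u)$ must be envy-free, and rules are scale
invariant, so the statement above implies the one given there. Competitive
allocations are efficient and envy-free, hence in particular $F^{c}$ has no
continuous selection.

The proof needs two agents at each extreme of the range of tastes. No argument
covering two bads can do with fewer.\smallskip

\noindent \textbf{Proposition 1} \textit{If $n=3$ and $m=2$, there is a
single-valued rule meeting Efficiency, No Envy and Continuity.}\smallskip

The agent with the median preference cuts three shares that she finds equally
bad, as the cutter does in the classic three-person cake procedures
(\cite{BT}), and the other two choose. We do not settle the case of three
agents and three or more bads, which lies outside Theorem 2.

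\section{Appendix: Proofs}

\subsection{Lemma 1}

\paragraph{Statement $a)$}

Let $z$ be competitive at $p$. The $n$ numbers $p\cdot z_{i}\geq 1$ add up to
$n$, so they all equal $1$. Thus every agent eats a bad with a positive price,
and $U\gg 0$. We have $u_{ia}\geq U_{i}p_{a}$ for all $i,a$, because if
$p_{a}>0$ agent $i$ could choose $1/p_{a}$ units of $a$. Since
$\sum_{a}z_{ia}(u_{ia}-U_{i}p_{a})=0$, equality holds whenever $z_{ia}>0$.
Every bad is eaten, so $p=p(U)$ and the condition follows.

Conversely, assume the condition and set $p=p(U)$. Then
$p\cdot z_{i}=u_{i}\cdot z_{i}/U_{i}=1$, so $\sum_{a}p_{a}=n$. If
$p\cdot y\geq 1$, then $u_{i}\cdot y\geq U_{i}\,p\cdot y\geq U_{i}$. Finally
$p_{a}=0$ if column $a$ contains a zero.

\paragraph{Statement $b)$}

Let $z'$ be competitive with profile $U'$. It uses only edges of $G(U')=G(U)$,
so $\sum_{i}U_{i}'/U_{i}=\sum_{i}p(U)\cdot z_{i}'=n$. In the same way
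$\sum_{i}U_{i}/U_{i}'=n$. Add the two equalities: as $t+1/t>2$ for every
positive $t\neq 1$, we get $U=U'$. $\blacksquare$

\subsection{Theorem 1}

\paragraph{Statement $i)$}

There are finitely many graphs, so Lemma 1 $b)$ applies.

\paragraph{Statement $ii)$}

Let $k=\min \{n,m\}$. Partition $N$ into nonempty groups $N_{1},\dots ,N_{k}$
and $A$ into nonempty groups $A_{1},\dots ,A_{k}$. For $a\in A_{g}$ put
$w_{a}=|N_{g}|/|A_{g}|$, and let $u_{ia}=w_{a}$ if $i\in N_{g}$ and
$u_{ia}=2w_{a}$ otherwise. Given a nonempty $S\subseteq \{1,\dots ,k\}$, price
$a\in A_{g}$ at $2\lambda w_{a}$ if $g\in S$ and at $\lambda w_{a}$ otherwise,
where $\lambda \in \lbrack \frac{1}{2},1)$ makes the prices add up to $n$.

If $g\in S$, the bads in $A_{g}$ are worth $2\lambda |N_{g}|\geq |N_{g}|$;
give each member of $N_{g}$ a part of them worth $1$. If $g\notin S$, split
$A_{g}$ equally within $N_{g}$, which gives shares worth $\lambda <1$. Bring
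these shares up to $1$ with the leftovers of the groups in $S$; this uses up
the leftovers exactly, since $\sum_{a}p_{a}=n$.

Each agent $i\in N_{g}$ eats only bads minimizing $u_{ia}/p_{a}$, the minimum
being $\frac{1}{2\lambda }$ if $g\in S$ and $\frac{1}{\lambda }$ otherwise. So
the allocation is competitive. The groups in $S$ are those on which
$p_{a}/w_{a}$ is largest. Thus the $2^{k}-1$ sets $S$ give different prices,
and by Lemma 1 $a)$ different profiles.

\paragraph{Statement $iii)$}

Let $U\in F^{c}(u)$ and $\rho =U_{1}/U_{2}$. If column $a$ contains a zero,
the edges of $G(U)$ at $a$ do not depend on $U$. For any other bad,
$(1,a)\in G(U)$ means $u_{1a}/u_{2a}\leq \rho$, and $(2,a)\in G(U)$ means
$u_{1a}/u_{2a}\geq \rho$. Each agent eats a bad of this second kind. So $\rho$
is one of at most $m$ ratios or lies in one of the at most $m-1$ gaps between
them. This position determines $G(U)$, hence $U$.

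To reach the bound we use powers of $2$, as does \cite{BMSY}. Let
$u_{1k}=2^{k}$ and $u_{2k}=2^{-k}$ for $k=1,\dots ,m$, so that the ratios are
$4^{k}$. Spread bad $k$ over $[k-1,k]$, give $[0,t]$ to agent $1$ and the rest
to agent $2$. As $t$ runs through $(0,m)$, $\rho$ increases continuously from
$0$ to $\infty$. At $t=k\in \{1,\dots ,m-1\}$ we have
$2^{k}\leq U_{1}<2^{k+1}$ and $2^{-k-1}\leq U_{2}<2^{-k}$, so
$4^{k}<\rho <4^{k+1}$. Hence for each $k=1,\dots ,m$ there is also a
$t\in (k-1,k)$ where $\rho =4^{k}$. These $2m-1$ allocations are competitive
by Lemma 1 $a)$, and their values of $\rho$ are distinct.

\paragraph{Statement $iv)$}

Let $A=\{a,b\}$. If one column contains a zero, only one price is possible,
hence only one profile. Otherwise a competitive price is strictly positive and
$U_{i}=\min \{u_{ia}/p_{a},u_{ib}/p_{b}\}$. So $(i,a)\in G(U)$ means
$u_{ia}/u_{ib}\leq p_{a}/p_{b}$, and $(i,b)\in G(U)$ means
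$u_{ia}/u_{ib}\geq p_{a}/p_{b}$. Both bads are eaten, so $p_{a}/p_{b}$ is one
of these $n$ ratios or lies in a gap between them. This leaves at most $2n-1$
graphs.

The bound is reached at $u_{i}=(i-\frac{1}{2},\,n-i+\frac{1}{2})$, a member of
the family used in \cite{BMSY}. For $k=1,\dots ,2n-1$ take
$p=(\frac{k}{2},\,n-\frac{k}{2})$. Spread $a$ over $[0,p_{a}]$ and $b$ over
$[p_{a},n]$, and give agent $i$ the share $[i-1,i]$, which is worth $1$. If
she eats some $a$, then $i-\frac{1}{2}\leq p_{a}$, so
$u_{ia}/p_{a}\leq 1\leq u_{ib}/p_{b}$. If she eats some $b$, the reverse
inequalities hold. Thus all $2n-1$ prices are competitive, and by Lemma 1 $a)$
their profiles differ. $\blacksquare$

\subsection{Theorem 2}

Suppose that $F$ meets EFF, NE and CONT. Fix a bad $a$. For $r\in (0,1)^{N}$
consider the problem where agent $i$ has disutility $r_{i}$ for $a$ and
$\frac{1-r_{i}}{m-1}$ for every other bad. If agent $j$ eats the amount
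$x_{j}$ of $a$ and, on average, the amount $y_{j}$ of the other bads, then
agent $i$ evaluates his share at
\begin{equation*}
r_{i}x_{j}+(1-r_{i})y_{j}.
\end{equation*}
The feasible $(x,y)$ are exactly the nonnegative ones with
$\sum_{j}x_{j}=\sum_{j}y_{j}=1$. So we may treat the other bads as a single
bad $b$. Let $U(r)$ be the profile chosen by $F$, a continuous function of
$r$, and let $(x,y)$ be any efficient and envy-free allocation with this
profile. Efficiency gives
\begin{equation}
r_{i}<r_{j}\text{ and }y_{i}>0\ \Longrightarrow \ x_{j}=0.  \label{trade}
\end{equation}
Otherwise pick $s\in (r_{i},r_{j})$ and a small $\varepsilon >0$, and let $i$
hand $\varepsilon s$ units of $b$ to $j$ in exchange for $\varepsilon (1-s)$
units of $a$. Their disutilities change by $\varepsilon (r_{i}-s)<0$ and
$\varepsilon (s-r_{j})<0$.

In the first two steps $r$ is any vector such that
\begin{equation}
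r_{1}<r_{j}\text{ for all }j\neq 1,\qquad r_{2}<\tfrac{1}{n}.  \label{low}
\end{equation}

\noindent \textit{Step 1: $U_{1}(r)\neq r_{1}$.} Suppose $U_{1}(r)=r_{1}$. If
$y_{1}>0$, then (\ref{trade}) gives $x_{1}=1$ and so $U_{1}(r)>r_{1}$. Hence
$y_{1}=0$, and therefore $x_{1}=1$. The other agents eat only $b$, and by No
Envy they split it equally. But then agent $2$ envies agent $1$, because
$r_{2}<\frac{1}{n}$ means $r_{2}<\frac{1-r_{2}}{n-1}$.\smallskip

\noindent \textit{Step 2: $y_{1}>0$.} Define $r^{t}$ by
$r_{j}^{t}=(1-t)r_{1}+tr_{j}$ for $0\leq t\leq 1$; note that
$r_{1}^{t}=r_{1}$. At $t=0$ all agents have the same preference, so No Envy
gives $U_{1}(r^{0})=\frac{1}{n}>r_{1}$. For $t>0$ the vector $r^{t}$ satisfies
(\ref{low}), so $U_{1}(r^{t})\neq r_{1}$ by Step 1. By the intermediate value
theorem $U_{1}(r)>r_{1}$. This is more than agent $1$'s disutility for the
whole of $a$, so she eats some $b$.\smallskip

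\noindent \textit{Step 3: the contradiction.} As $n\geq 4$, we can choose
\begin{equation*}
0<r_{1}<r_{2}<\dots <r_{n}<1\quad \text{with}\quad r_{2}<\tfrac{1}{n}
\quad \text{and}\quad 1-r_{n-1}<\tfrac{1}{n}.
\end{equation*}
Step 2 gives $y_{1}>0$. Steps 1 and 2, read with $a$ and $b$ exchanged,
$1-r_{j}$ in place of $r_{j}$, and agents $n,n-1$ in place of $1,2$, give
$x_{n}>0$. Since $r_{1}<r_{n}$, this contradicts (\ref{trade}).
$\blacksquare$\smallskip

\noindent \textit{Remark: The proof needs only two consequences of No Envy.
The first is the Fair Share Guarantee, here $U_{i}\leq \frac{1}{n}$; it fixes
$U(r^{0})$ in Step 2, and it fails for agent $2$ at the end of Step 1. The
second is that no share is strictly worse than another one in the eyes of all
the agents; it gives the equal split of $b$ in Step 1. So Theorem 2 remains
true if each $F(u)$ is only required to be the profile of an efficient
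allocation with these two properties.}

\subsection{Proposition 1}

Rescale the disutilities so that $u_{i}=(r_{i},1-r_{i})$; the scaling factors
are continuous in $u$. Let $\mu$ be the median of $r_{1},r_{2},r_{3}$. Spread
$a$ over $[0,\mu ]$ and $b$ over $[\mu ,1]$, and let $(x_{k},y_{k})$ be the
share formed by the $k$-th third of $[0,1]$. It depends continuously on $\mu$,
and $x_{k}-y_{k}$ decreases weakly in $k$. Agent $i$ evaluates it at
\begin{equation}
\tfrac{1}{3}+(r_{i}-\mu )(x_{k}-y_{k}).  \label{third}
\end{equation}
Hand out the three shares in increasing order of the $r_{i}$, breaking ties
arbitrarily. Every agent then receives a share minimizing (\ref{third}) over
$k$. This proves NE. It also proves CONT, because that minimum is continuous
in $r$.

For EFF, pick an agent $j$ whose (closed) third contains the point $\mu$. The
agents placed before her eat only $a$, and those placed after her eat only
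$b$. So each agent $i$ eats only bads $c$ at which $u_{ic}/u_{jc}$ takes its
smallest value $\lambda _{i}>0$. Every allocation $z$ satisfies
$\sum_{i}u_{i}\cdot z_{i}/\lambda _{i}\geq \sum_{i}u_{j}\cdot z_{i}=1$, and
ours does so with equality. It is therefore efficient. $\blacksquare$

\end{document}
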